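\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{introexample}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\C\mathrm{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
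\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{Monodromy of random loops of polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the number of random loops that a monodromy solver needs to
find all $D$ solutions of a polynomial system of high degree. The existing
analysis assumes that the loops induce uniformly distributed permutations,
and predicts that this number is bounded on average. For Gaussian sections
of powers of positive line bundles on a projective manifold, we prove that
its order is $\log D$. That many triangular loops suffice at every regular
base system, and generate a group containing the alternating group. At a
Gaussian base system, no arrangement of $o(\log D)$ homotopies between
independent systems suffices. For dense systems in any number of variables,
polynomially many loops give an orbit that misses at most a prescribed
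fraction of the solutions.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

How many loops does it take to find all the solutions of a polynomial system? Once one solution is known, we can move the coefficients around a closed path and follow that solution numerically. It may come back as a different solution of the same system. Sommese, Verschelde and Wampler used this observation to decompose varieties into irreducible components \cite{SVW}. In \cite{DHJLLS}, Duff, Hill, Jensen, Lee, Leykin and Sommars made it the basis of a general solver, which joins random systems by line segments and tracks solutions around the cycles of the resulting graph. All $D$ solutions are found exactly when the induced permutations generate a transitive group. Under the assumption that these permutations are independent and uniform, they showed, in the spirit of Dixon's theorem \cite{dixon}, that a bounded number of loops suffices on average. The expected number of tracked paths would then be linear in $D$.

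The distribution of the permutations, however, is determined by that of the systems. The problem of analyzing the solver for this true distribution was left open in \cite[Section~5.1]{DHJLLS}, where the distribution is described as ``too hard to analyze''. Other studies also proceed by postulating a model. Galligo and Poteaux \cite{GP} and Galligo and Miclo \cite{GM} work with products of random transpositions, Bliss, Duff, Leykin and Sommars allow for failures of the path tracker \cite{BDLS}, and Hauenstein and Sherman treat a loop as a capture--recapture experiment \cite{HS}. The same question arises in the numerical computation of Galois groups \cite{LS,HRS}. There the computed permutations can be certified \cite{DL}, but this does not tell us how many are needed. To our knowledge, the growth of the required number of random loops had not been estimated, from above or from below, without a hypothesis on the permutations.

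In this paper we solve the problem for Gaussian systems of high degree on an arbitrary projective manifold. The answer differs from the prediction of the uniform model: the number of loops is of order $\log D$. Let us describe the setting and the mechanism behind each of the two bounds.

Let $X$ be a compact connected complex manifold of dimension $n\geq1$ with a Hermitian metric, and let $L_1,\ldots,L_n$ be Hermitian holomorphic line bundles of positive curvature. A \emph{system} is an element of
\[
 \cH_d:=\bigoplus_{i=1}^nH^0(X,L_i^d).
\]
We give this space its $L^2$ norm, and call a random system $g$ \emph{Gaussian} if its density is proportional to $e^{-\|g\|^2}$. Dense, multihomogeneous and suitable sparse polynomial systems all arise in this way (Section~\ref{sec:examples}). A system $f$ is \emph{regular} if all its zeros are nondegenerate. Its zero set $Z(f)$ then has
\[
 D=d^n(L_1\cdots L_n)
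\]
elements. Following the zeros along a segment $[f,g]$ of regular systems gives a bijection $\tau_{f,g}:Z(f)\to Z(g)$, which we call \emph{transport}.

Now fix a regular base system $f$. Two independent Gaussian systems $g,h$ form a triangle with $f$, and this triangle induces the permutation
\begin{equation}\label{eq:triangle}
 \sigma:=\tau_{h,f}\circ\tau_{g,h}\circ\tau_{f,g}
\end{equation}
of $Z(f)$. We write $\cG_k$ for the group generated by $k$ independent copies of $\sigma$. Recall that a permutation group is $t$-transitive if it acts transitively on ordered $t$-tuples of distinct points.

\begin{introtheorem}\label{intro:A}
For every $t\geq1$ there is $c>0$ such that, for all sufficiently large $d$, every regular $f\in\cH_d$ and every $k\geq0$,
\[
 \PP(\cG_k\text{ is not $t$-transitive})\leq D^te^{-ck}.
\]
\end{introtheorem}

The proof occupies Sections~\ref{sec:markings} and~\ref{sec:merging}. For $t=1$, the theorem says that $O(\log D)$ loops, hence $O(D\log D)$ tracked paths, recover all the solutions from any one of them. The estimate holds however ill-conditioned $f$ may be. For $t=4$, it implies that $O(\log D)$ loops generate a group containing the alternating group (Corollary~\ref{cor:order}).

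The first step of the proof removes the base system from the problem. A subset $T\subset Z(f)$ can be transported to almost every $g$, where it marks some of the zeros. If most triangles preserve $T$, then these marks are preserved by most segments between two independent systems. We prove that no rule for marking some, but not all, of the zeros has this property. The difficult case is a rule that marks very few zeros, since these could be the most degenerate ones, about which averaged estimates say nothing. But such a rule marks distant places for independent systems. Its zeros must then travel far along a segment, and we show that long journeys are too rare for this to be possible.

To see why the logarithm cannot be removed, we allow all the graphs of \cite{DHJLLS}. A \emph{graph of homotopies} is a finite connected graph with a base vertex, possibly with multiple edges, in which each edge $e=(v,v')$ joins two distinct vertices and carries a fixed complex number $\lambda_e$ of modulus one. We place independent Gaussian systems $g_v$ at all the vertices, and associate with $e$ the segment $[g_v,\lambda_eg_{v'}]$. Every closed walk from the base vertex then permutes the zeros of the base system.

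\begin{introtheorem}\label{intro:B}
There is $C>0$ such that the following holds for all sufficiently large $d$ and every graph of homotopies with $m\geq1$ edges. With probability at least
\[
 1-(m+1)\exp\bigl(-e^{-Cm}D\bigr),
\]
the base system has at least $e^{-Cm}D$ zeros that are fixed by every closed walk.
\end{introtheorem}

We prove this in Section~\ref{sec:fixed}. In particular, a single loop fixes a positive proportion of the zeros, whereas a uniform permutation fixes one on average. The reason is that $X$ contains about $D$ disjoint balls of radius $d^{-1/2}$, and in some of them all the systems of the graph are close to multiples of one linear map. A zero in such a ball cannot leave it. Consequently a graph needs at least a constant times $\log D$ edges to succeed, and tracking all the solutions along its edges requires at least a constant times $D\log D$ paths.

The constants in these two theorems depend on $X$, on the line bundles and on the metrics. It is also natural to let the number of variables grow. For this we consider dense systems of $n$ homogeneous polynomials in $n+1$ variables, of degrees $d_1,\ldots,d_n\geq1$, with the Gaussian measure of the Bombieri--Weyl norm. Let $N$ be the number of coefficients and $D=d_1\cdots d_n$.

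\begin{introtheorem}\label{intro:C}
There is an absolute constant $C$ with the following property. For all $n$, all degrees, every regular dense system $f$ and every $0<\varepsilon\leq1/3$, the first $k$ for which $\cG_k$ has an orbit of size at least $(1-\varepsilon)D$ has expectation at most $(N/\varepsilon)^C$.
\end{introtheorem}

Section~\ref{sec:dense} contains the proof, which relies on the method of Beltr\'an and Pardo \cite{BP} for sampling a system together with one of its zeros.

\begin{introexample}
A regular system of $n$ quadrics has $2^n$ solutions and $O(n^3)$ coefficients. By Theorem~\ref{intro:C}, polynomially many loops in $n$ connect $99$ percent of the solutions to one another. We do not know whether polynomially many loops also reach the remaining ones. Thus our answer is sharp up to constants when the dimension is fixed, and partial when it grows.
\end{introexample}

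\medskip
\noindent\textbf{Plan of the paper.}
In Section~\ref{sec:preliminaries} we recall how Gaussian systems behave at the scale $d^{-1/2}$. Section~\ref{sec:main} proves the upper and lower bounds on the number of loops. Section~\ref{sec:examples} applies them to polynomial systems and shows why the constants depend on the family. Section~\ref{sec:dense} deals with an arbitrary number of variables.

\section{Preliminaries}\label{sec:preliminaries}

Until Section~\ref{sec:dense}, the letters $c,C$ denote positive constants that may change from line to line. They may depend on the geometric data and on parameters that have been fixed, such as $t$, but never on $d$ or on a point of $X$. We always assume that $d$ is large enough in terms of the same data.

\subsection{Transport of zeros}

For large $d$ the bundles $L_i^d$ are very ample. By Bertini's theorem, the nonregular systems form a proper algebraic subset $\Sigma\subset\cH_d$. The zeros form a $D$-sheeted covering of its complement, and $\tau_{f,g}$ is obtained by lifting the segment $[f,g]$ to this covering. Since $\Sigma$ has real codimension at least two, for every regular $f$ the segment $[f,g]$ avoids $\Sigma$ for almost every $g$. All the random transports below are therefore defined almost surely.

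Multiplication by a positive number does not change the zeros. We may thus replace the segment $[g,h]$ by the arc
\begin{equation}\label{eq:arc}
 g_\theta:=g\cos\theta+h\sin\theta,\qquad0\leq\theta\leq\pi/2.
\end{equation}
If $g,h$ are independent and Gaussian, then every $g_\theta$ is Gaussian.

We denote the complex Jacobian matrix of a holomorphic map $F$ by $\partial F$. The following standard fact will let us recognize the transport of a zero.

\begin{lemma}\label{lem:stability}
Let $F$ be a holomorphic map to $\C^n$, defined near the closed ball in $\C^n$ with center $x$ and radius $r$, and let $J$ be an invertible matrix. Suppose that
\[
 \|I-J^{-1}\partial F\|\leq\tfrac12\ \text{ on the ball},\qquad|J^{-1}F(x)|\leq r/4.
\]
Then $F$ has exactly one zero in the ball. This zero is nondegenerate, lies within $r/2$ of $x$, and depends continuously on $F$, $x$ and $J$.
\end{lemma}

\begin{proof}
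The map $z\mapsto z-J^{-1}F(z)$ sends the ball to itself and is a contraction of ratio $1/2$.
\end{proof}

We will also use Hermite interpolation: polynomials of degree at most $2t-1$ realize arbitrary values and first derivatives at $t$ distinct points of $\C^n$.

\subsection{Local expressions}

We write $\dist$ for the Riemannian distance of $X$ \emph{multiplied by} $\sqrt d$. On $X^t$ we use the maximum of these distances over the coordinates. Closed balls are denoted by $B(p,R)$. By comparison of volumes, for $R\geq1$ a ball of radius $R$ in $X^t$ is covered by at most $CR^{2nt}$ balls of radius one.

For every $p\in X$, choose holomorphic coordinates $w$ centered at $p$ and orthonormal there, and holomorphic frames $e_i$ of $L_i$ with
\[
 |e_i|^2=\exp\bigl(-Q_{i,p}(w,w)+O(|w|^3)\bigr).
\]
These choices can be made with bounds uniform in $p$, and the $Q_{i,p}$ lie in a compact set of positive definite Hermitian forms. Let $P_{i,d}$ be the Bergman kernel of $H^0(X,L_i^d)$, which is the covariance of the $i$th component of a Gaussian system. We use two facts about it. There is a positive smooth function $b_i$ such that, uniformly on $X$,
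\begin{equation}\label{eq:bergman}
 P_{i,d}(x,x)=d^n\bigl(b_i(x)+o(1)\bigr),\qquad
 |P_{i,d}(x,y)|\leq Cd^ne^{-c\dist(x,y)};
\end{equation}
see \cite[Theorem~4.1.1]{MMbook} and \cite{MM}, respectively.

The \emph{local expression} of $f\in\cH_d$ at $p$ is the holomorphic map $f^p=(f_1^p,\ldots,f_n^p)$ defined by
\[
 f_i=\bigl(d^nb_i(p)\bigr)^{1/2}f_i^p(z)\,e_i^d,\qquad z=\sqrt d\,w.
\]
It depends linearly on $f$, and is defined on any given ball of $\C^n$ once $d$ is large. On such a ball, $\dist$ converges uniformly to the Euclidean distance. If the coordinate balls $\{|z|<2\}$ around the points of a set $T\subset X$ are disjoint, a change of variables gives
\begin{equation}\label{eq:bessel}
 \sum_{p\in T}\|f^p\|_*^2\leq C\|f\|^2,
 \qquad\text{where}\quad\|F\|_*^2:=\int_{|z|<2}|F|^2.
\end{equation}

For a Gaussian system $g$, the components of $g^p$ are independent and
\begin{equation}\label{eq:covariance}
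 \EE\,g_i^p(z)\overline{g_i^p(z')}=e^{Q_{i,p}(z,z')}+o(1),
\end{equation}
uniformly in $p$ and locally uniformly in $z,z'$. For $z=z'$ this follows from \eqref{eq:bergman}. The covariance is then locally bounded by the Cauchy--Schwarz inequality. It is holomorphic in $(z,\overline{z'})$, and such a function is determined by its values for $z=z'$. Montel's theorem gives the general case.

\subsection{Local limits}\label{sec:limits}

We need the scaling limit of Bleher, Shiffman and Zelditch \cite{BSZ} at several places at once. Let $d_j\to\infty$ and $p_j\in X^t$. Pass to a subsequence along which the distance between any two coordinates of $p_j$ is either bounded or tends to infinity. This divides the coordinates into clusters. Take one coordinate from each cluster as the center of a chart, and let $Y$ be the disjoint union of one copy of $\C^n$ for each cluster.

For large $j$, any given compact subset of $Y$ is identified with a subset of $X$. The local expressions of a system $g$ define a holomorphic map $g^Y$ near this set. After passing to a further subsequence, the forms $Q_{i,p}$ at the centers converge, and $p_j$ converges to a point $y\in Y^t$. We call this a \emph{local limit} of the sequence.

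\begin{lemma}\label{lem:limit}
In a local limit, let $g\in\cH_{d_j}$ be Gaussian. There is a random holomorphic map $\Xi:Y\to\C^n$ such that $g^Y\to\Xi$ in law, for the uniform norm on every compact set. The law of $\Xi$ charges every nonempty open set of holomorphic maps, and almost surely all zeros of $\Xi$ are nondegenerate.
\end{lemma}

\begin{proof}
Tightness follows from \eqref{eq:covariance} and Cauchy's estimates. Covariances within one copy of $\C^n$ converge by \eqref{eq:covariance}, and those between different copies tend to zero by \eqref{eq:bergman}. So the limit exists, and its scalar components on the various copies are independent. After a linear change of variables, each has the form $\sum_\alpha\xi_\alpha z^\alpha/\sqrt{\alpha!}$ with independent standard complex Gaussians $\xi_\alpha$. Such a series is uniformly close to a prescribed polynomial on a prescribed compact set with positive probability. Finally, on each copy, $\Xi(0)$ has a density and is independent of $\Xi-\Xi(0)$. The last assertion follows from Sard's theorem.
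\end{proof}

Let $Z_t(g)\subset X^t$ be the set of ordered $t$-tuples of distinct zeros of $g$. Transport acts on these tuples coordinate by coordinate.

\begin{corollary}\label{cor:existence}
For every $t$ there is $\beta>0$ such that, for all large $d$ and all $p\in X^t$, a Gaussian system satisfies $\PP\bigl(Z_t(g)\cap B(p,1)\neq\varnothing\bigr)\geq\beta$.
\end{corollary}

\begin{proof}
Otherwise the probability tends to zero along a sequence, of which we take a local limit. Choose distinct points $x_a\in Y$ with $|x_a-y_a|<1/2$, and a map on $Y$, polynomial on each copy, with a nondegenerate zero at every $x_a$. All nearby maps have zeros close to these points, by Lemma~\ref{lem:stability}. This contradicts Lemma~\ref{lem:limit}.
\end{proof}

\subsection{Gaussian inequalities}\label{sec:gaussian}

The lower bound uses three classical facts. Here $g$ is a Gaussian system.
\begin{enumerate}[label=(G\arabic*)]
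\item\label{G1} \emph{Concentration.} If $\varphi:\cH_d\to\mathbb R$ is $\Lambda$-Lipschitz and $s>0$, then $\PP(\varphi(g)\leq\EE\varphi(g)-s)\leq e^{-cs^2/\Lambda^2}$, with $c$ absolute \cite{pisier}.
\item\label{G2} \emph{\v Sid\'ak's inequality.} Countably many centered, jointly Gaussian real variables satisfy $\PP(|\xi_a|\leq s_a\text{ for all }a)\geq\prod_a\PP(|\xi_a|\leq s_a)$ \cite{sidak}.
\item\label{G3} \emph{Translation.} If $E=-E$ is a Borel set and $u\in\cH_d$, then $\PP(g-u\in E)\geq e^{-\|u\|^2}\PP(g\in E)$. This follows by averaging the densities of $g-u$ and $g+u$.
\end{enumerate}

\section{The number of monodromy loops}\label{sec:main}

\subsection{Markings and their defect}\label{sec:markings}

Fix $t\geq1$. In this subsection, $g$ and $h$ are independent Gaussian systems.

\begin{definition}
A \emph{marking} is a measurable choice, for almost every $g$, of a nonempty proper subset $S(g)\subset Z_t(g)$. Its \emph{defect} is
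\[
 \delta(S):=\PP\bigl(\tau_{g,h}S(g)\neq S(h)\bigr).
\]
For $p\in X^t$ and $R>0$ we put $q_S(p,R):=\PP\bigl(S(g)\cap B(p,R)\neq\varnothing\bigr)$.
\end{definition}

The complement $S^c(g):=Z_t(g)\setminus S(g)$ is a marking with the same defect. Theorem~\ref{intro:A} will follow from the next statement.

\begin{theorem}\label{thm:defect}
There is $c>0$ such that, for all large $d$, every marking has defect at least $c$.
\end{theorem}

A marking is subject to no regularity assumption, and may depend on the behavior of $g$ on the whole of $X$. We will play two properties of markings with small defect against each other.

The first is that marked tuples appear at some fixed place with probability bounded below. We deduce this from an estimate for the distance traveled by a zero (Sections~\ref{ss:displacement} and~\ref{ss:localization}). The same then holds for unmarked tuples. The second is that marked and unmarked tuples cannot both be likely at the same place, since a random polygon with boundedly many sides could then carry one to the other (Section~\ref{ss:exchange}). As $X^t$ is connected, the two properties are incompatible (Section~\ref{ss:conclusion}).

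\subsubsection{The displacement of a zero}\label{ss:displacement}

A zero can move quickly over a distance of order one only if the system is small along its whole path. This gives a tail estimate of any polynomial order. For a related estimate on long gradient curves of a Gaussian entire function of one variable, see \cite{NSV}.

\begin{lemma}\label{lem:displacement}
For every $a>0$ there is $C$ such that, for all large $d$, all $p\in X$ and all $R\geq1$,
\[
 \PP\bigl(\dist(x,\tau_{g,h}x)>R\text{ for some }x\in Z(g)\cap B(p,1)\bigr)\leq CR^{-a}.
\]
\end{lemma}

\begin{proof}
Fix an integer $m\geq2(a+2n+1)$ and put $\Lambda:=2m+6$. We follow the zeros along the arc \eqref{eq:arc}.

\smallskip
\noindent\emph{Step 1: fast crossings.}
For $q\in X$, $\theta_*\in[0,\pi/2]$ and $0<\eta<1$, let $E(q,\theta_*,\eta)$ be the event that, within the time interval $[\theta_*,\theta_*+\eta]$, some zero moves from $B(q,1)$ to a point at distance at least $\Lambda-1$ from $q$. We claim that
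\begin{equation}\label{eq:crossing}
 \PP\bigl(E(q,\theta_*,\eta)\bigr)\leq C\eta^{m/2}.
\end{equation}

In the coordinates at $q$, such a zero crosses each of the spheres $|z|=l+2$, for $l=1,\ldots,m$. Choose on each sphere an $\eta$-net with at most $C\eta^{1-2n}$ points, and set
\[
 W:=\sup_{|z|\leq m+3}\bigl(|g^q(z)|+|h^q(z)|\bigr).
\]
At a crossing point we have $|g^q_{\theta_*}|\leq\eta W$. By Cauchy's estimates, there are therefore net points $z_1,\ldots,z_m$, one on each sphere, with $|g^q_{\theta_*}(z_l)|\leq C\eta W$. Every moment of $W$ is bounded, by \eqref{eq:covariance} and the mean value inequality. Hence $\PP(W>\eta^{-1/(4n)})\leq C\eta^m$, and outside this event
\begin{equation}\label{eq:small}
 |g^q_{\theta_*}(z_l)|\leq C\eta^{1-1/(4n)}\qquad(l=1,\ldots,m).
\end{equation}

The points $z_l$ lie in a fixed ball, at mutual distance at least one. The matrices $(e^{Q_{i,q}(z_l,z_{l'})})_{l,l'}$ are positive definite, because exponentials with distinct exponents are linearly independent. By compactness, their eigenvalues are uniformly bounded below. It follows from \eqref{eq:covariance} that the Gaussian vector $(g^q_{\theta_*}(z_l))_l\in\C^{nm}$ has density at most $C$. For given net points, \eqref{eq:small} thus has probability at most $C\eta^{2nm-m/2}$. There are at most $C\eta^{m-2nm}$ choices of net points, which proves \eqref{eq:crossing}.

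\smallskip
\noindent\emph{Step 2: a long path contains a fast crossing.}
We may assume that $I:=\lfloor R/\Lambda\rfloor\geq4$. Put $\eta:=\pi/I$. Suppose that a zero starts at $x\in B(p,1)$ and ends at distance greater than $R$ from $x$. For $0\leq i\leq I$, let $\theta_i$ be the first time at which its distance from $x$ is $i\Lambda$. For some $i$ we have $\theta_{i+1}-\theta_i\leq\eta/2$, and between these two times the zero is displaced by at least $\Lambda$.

Cover $B(p,R+1)$ by at most $CR^{2n}$ balls $B(q,1)$. Then $E(q,\theta_*,\eta)$ occurs for one of their centers $q$ and one of the $I+1$ multiples $\theta_*$ of $\eta/2$ in $[0,\pi/2]$. By \eqref{eq:crossing}, this has probability at most $CR^{2n+1-m/2}\leq CR^{-a}$.
\end{proof}

\subsubsection{Localization of a marking}\label{ss:localization}

We now show that even a marking with a single element cannot be spread thinly over $X^t$, if its defect is small.

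\begin{lemma}\label{lem:localization}
There is $\varepsilon_0>0$ such that, for all large $d$, every marking with $\delta(S)\leq1/64$ satisfies $\sup_pq_S(p,1)\geq\varepsilon_0$.
\end{lemma}

\begin{proof}
Call $g$ \emph{reliable} if $\PP(\tau_{g,h}S(g)\neq S(h)\mid g)\leq1/8$. By Markov's inequality, $g$ is reliable with probability at least $7/8$. Put
\[
 u:=\sup_{p\in X^t}\PP\bigl(g\text{ is reliable and }S(g)\cap B(p,1)\neq\varnothing\bigr).
\]
Finitely many unit balls cover $X^t$, so $u>0$. It suffices to bound $u$ below by a constant.

Let $g$ be reliable, $x\in S(g)$ and $R\geq1$. If $\tau_{g,h}x\in B(x,R)$, there are three possibilities: the transport does not preserve the marking, or $h$ is not reliable, or $h$ is reliable and $S(h)$ meets $B(x,R)$. Since $h$ is independent of $g$, covering $B(x,R)$ by unit balls gives
\[
 \PP\bigl(\dist(x,\tau_{g,h}x)\leq R\mid g\bigr)\leq\tfrac18+\tfrac18+C_1R^{2nt}u.
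\]
Define $R$ by $4C_1R^{2nt}u=1$. If $R<1$, then $u>1/(4C_1)$ and we are done. Otherwise, every marked tuple of a reliable system has a coordinate displaced by more than $R$ with conditional probability at least $1/2$. Apply Lemma~\ref{lem:displacement}, with $a=4nt$, at each of the $t$ coordinates of $p$, and take the supremum over $p$. We obtain
\[
 \frac u2\leq tCR^{-4nt}=tC(4C_1u)^2.
\]
Dividing by $u$ gives the required bound.
\end{proof}

\subsubsection{Exchanging nearby zeros}\label{ss:exchange}

We begin with a deterministic construction in a local limit $Y$.

\begin{lemma}\label{lem:connection}
Let $F,F':Y\to\C^n$ be holomorphic. Let $x$ and $x'$ be $t$-tuples of distinct nondegenerate zeros of $F$ and $F'$, with $x_a$ and $x_a'$ in the same copy of $\C^n$ for every $a$. There are a continuous path $(F_s)_{0\leq s\leq1}$ of holomorphic maps from $F$ to $F'$, a compact set $K\subset Y$, and $r,\eta>0$ with the following property.

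Suppose that $(\widetilde F_s)$ is a continuous path of maps holomorphic near $K$, and that $\sup_K|\widetilde F_s-F_s|<\eta$ for all $s$. Then, for every $a$, the map $\widetilde F_0$ has exactly one zero within $r$ of $x_a$, the map $\widetilde F_1$ has exactly one zero within $r$ of $x_a'$, and these are joined by a continuous path of nondegenerate zeros of $\widetilde F_s$.
\end{lemma}

\begin{proof}
The ordered configuration spaces of $\C^n$ and the group $\mathrm{GL}_n(\C)$ are path connected. Choose a path $x(s)$ of tuples of distinct points from $x$ to $x'$, and paths $J_a(s)$ of invertible matrices from $\partial F(x_a)$ to $\partial F'(x_a')$. Set
\[
 F_s:=(1-s)F+sF'+R_s,
\]
where $R_s$ is polynomial of degree at most $2t-1$ on each copy of $\C^n$, and is the solution of least norm of the linear equations
\[
 F_s(x_a(s))=0,\qquad\partial F_s(x_a(s))=J_a(s)\qquad(a=1,\ldots,t).
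\]
By Hermite interpolation these equations have full rank. Hence $R_s$ is continuous in $s$, and $R_0=R_1=0$.

Choose $r$ so that $\|I-J_a(s)^{-1}\partial F_s\|\leq1/4$ on the ball of radius $r$ around $x_a(s)$, for all $a$ and $s$. Let $K$ contain the concentric balls of radius $2r$. For small $\eta$, Cauchy's estimates show that Lemma~\ref{lem:stability} applies to $\widetilde F_s$, with center $x_a(s)$ and matrix $J_a(s)$.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
For every $\varepsilon>0$ there is $\delta_0>0$ such that, for all large $d$, every marking with $\delta(S)\leq\delta_0$ satisfies
\[
 \min\{q_S(p,2),\,q_{S^c}(p,2)\}\leq\varepsilon\qquad\text{for all }p\in X^t.
\]
\end{proposition}

\begin{proof}
Suppose not. Then there are $d_j\to\infty$, points $p_j$ and markings $S_j$ such that $\delta(S_j)\to0$ and both probabilities exceed $\varepsilon$. Take a local limit. Let $\mathbf B\subset Y^t$ be the product of the closed balls of radius $3$ around the points $y_a$. For large $j$, it contains $B(p_j,2)$.

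Consider holomorphic maps $F,F'$ on $Y$ with only nondegenerate zeros. There are finitely many pairs $(x,x')$, where $x,x'\in\mathbf B$ are tuples of distinct zeros of $F,F'$. Apply Lemma~\ref{lem:connection} to each pair. We may use the same $\eta$ and the same $K$ for all of them, and assume that $K$ contains the balls of radius $4$ around the $y_a$. Let $\mathcal N$ be the set of pairs $(\widetilde F,\widetilde F')$ at uniform distance less than $\eta'$ from $(F,F')$ on $K$. If $\eta'<\eta/4$ is small enough, every tuple of distinct zeros of $\widetilde F$ in $\mathbf B$ is as close as we wish to one of the tuples $x$, and likewise for $\widetilde F'$. Indeed, $\mathbf B$ is compact, and two distinct zeros cannot converge to one nondegenerate zero. We choose $\eta'$ so that these distances are smaller than all the radii $r$ given by the lemma.

For all large $m$, each of the paths $(F_s)$ oscillates by less than $\eta/4$ on $K$ over intervals of length $1/m$. Suppose that $(\widetilde F,\widetilde F')\in\mathcal N$ and that
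\begin{equation}\label{eq:vertices}
 \sup_K|H_l-F_{l/m}|<\eta/4\qquad(l=1,\ldots,m-1).
\end{equation}
Then the polygon with vertices $\widetilde F,H_1,\ldots,H_{m-1},\widetilde F'$ stays within $\eta$ of $(F_s)$. Thus, given a tuple of distinct zeros of $\widetilde F$ and one of $\widetilde F'$, both in $\mathbf B$, one of finitely many conditions \eqref{eq:vertices} guarantees that the polygon carries the first to the second.

We now use Lemma~\ref{lem:limit}. By separability, finitely many of the sets $\mathcal N$ cover two independent copies of $\Xi$ with probability greater than $1-\varepsilon^2/2$. Fix an $m$ that works for all of them. Each of the finitely many resulting conditions \eqref{eq:vertices} is open, and holds for independent copies of $\Xi$ with probability greater than some $\alpha>0$. By convergence in law, these lower bounds remain valid for Gaussian systems in $\cH_{d_j}$ when $j$ is large.

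Let $g_0,\ldots,g_m$ be independent Gaussian systems. With probability at least $\varepsilon^2/2$, the pair $(g_0^Y,g_m^Y)$ lies in one of the chosen sets $\mathcal N$, and both $S_j(g_0)$ and $S_j^c(g_m)$ meet $B(p_j,2)$. Given such $g_0,g_m$, the polygon $g_0,\ldots,g_m$ carries a marked tuple to an unmarked one with probability at least $\alpha$. One of its $m$ sides then fails to preserve the marking. Hence $m\,\delta(S_j)\geq\alpha\varepsilon^2/2$ for all large $j$, which is a contradiction.
\end{proof}

\subsubsection{From local exchanges to the defect bound}\label{ss:conclusion}

It remains to use the connectedness of $X$.

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Take $\beta$ from Corollary~\ref{cor:existence} and $\varepsilon_0$ from Lemma~\ref{lem:localization}. Fix $0<\varepsilon<\min\{\beta/2,\varepsilon_0\}$, and let $\delta_0$ be given by Proposition~\ref{prop:dichotomy}. Suppose that $\delta(S)\leq\min\{\delta_0,1/64\}$. Then the sets
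\[
 U:=\{p:q_S(p,2)\leq\varepsilon\},\qquad U':=\{p:q_{S^c}(p,2)\leq\varepsilon\}
\]
cover $X^t$. If $p\in U$ and $p'\in U'$ were at distance at most one, the ball $B(p,1)$ would lie in both $B(p,2)$ and $B(p',2)$. It would then meet $Z_t(g)$ with probability at most $2\varepsilon<\beta$, which is impossible. Since $X^t$ is connected, one of $U,U'$ is therefore the whole of $X^t$. This contradicts Lemma~\ref{lem:localization}, applied to $S$ or to $S^c$.
\end{proof}

\subsection{Merging the orbits}\label{sec:merging}

Theorem~\ref{thm:defect} shows that a new loop enlarges each orbit with probability bounded below. The number of orbits therefore decreases geometrically.

\begin{proof}[Proof of Theorem~\ref{intro:A}]
Let $T$ be a nonempty proper subset of $Z_t(f)$, and consider the marking $S(g):=\tau_{f,g}T$. By \eqref{eq:triangle}, we have $\sigma T=T$ if and only if $\tau_{g,h}S(g)=S(h)$. Hence
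\begin{equation}\label{eq:escape}
 \PP(\sigma T\neq T)=\delta(S)\geq c.
\end{equation}

Let $\nu_k$ be the number of orbits of $\cG_k$ on $Z_t(f)$, and condition on the first $k$ loops. If $\nu_k\geq2$, then by \eqref{eq:escape} the next loop fails to preserve at least $c\nu_k$ of these orbits on average. Each of them merges with at least one other, so the conditional expectation of $\nu_{k+1}$ is at most $(1-c/2)\nu_k$. Including the case $\nu_k=1$, we obtain
\[
 \EE(\nu_{k+1}-1)\leq(1-c/2)\,\EE(\nu_k-1).
\]
Since $\nu_0\leq D^t$, this gives $\PP(\nu_k>1)\leq D^te^{-ck/2}$.
\end{proof}

\subsection{Zeros that no loop moves}\label{sec:fixed}

For the lower bound we prescribe the shape of each system in a small ball. This is the barrier method of Nazarov and Sodin \cite{NS}, used for holomorphic sections by Gayet and Welschinger \cite{GW}. A vertex of high degree requires a more accurate prescription, and we must check that the total cost is only exponential in the number of edges.

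\begin{proof}[Proof of Theorem~\ref{intro:B}]
Let $k_v$ be the degree of the vertex $v$, so that $1\leq k_v\leq m$ and $\sum_vk_v=2m$.

\smallskip
\noindent\emph{Step 1: choice of phases.}
There are complex numbers $a_v$ of modulus one such that every edge $e=(v,v')$ satisfies
\begin{equation}\label{eq:phases}
 |a_v+\lambda_ea_{v'}|\geq\max\{1/k_v,1/k_{v'}\}.
\end{equation}
Indeed, choose them in order of nonincreasing degree. When a vertex $v$ is reached, each edge joining it to an earlier vertex excludes an arc of length at most $\pi/k_v$. These arcs cannot cover the circle. The midpoint of a chord is its closest point to the origin, so for $0\leq s\leq1$ the number $a_e(s):=(1-s)a_v+s\lambda_ea_{v'}$ has modulus at least half the right side of \eqref{eq:phases}.

\smallskip
\noindent\emph{Step 2: trapping a zero.}
Fix $0<\eta_0<1$ so small that $\|F-\mathrm{id}\|_*\leq3\eta_0$ implies the hypotheses of Lemma~\ref{lem:stability} on the unit ball, with $J=I$. For every $p\in X$ there is a system $u_p$ whose local expression $U_p$ at $p$ satisfies
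\[
 \|U_p-\mathrm{id}\|_*\leq\eta_0,\qquad\|u_p\|\leq C.
\]
To construct it, let $s_b\in H^0(X,L_i^d)$ represent the functional $f_i\mapsto f_i^p(b)$. By \eqref{eq:covariance}, its norm is bounded for bounded $b$, and its local expression is $e^{Q_{i,p}(z,b)}+o(1)$. Choose $b$ with $Q_{i,p}(z,b)=z_i$, and take $(s_{\epsilon b}-s_0)/\epsilon$, with a small fixed $\epsilon>0$, as the $i$th component of $u_p$.

Say that $p$ is \emph{good for} $v$ if $\|g_v^p-a_vU_p\|_*<\eta_0/k_v$. Suppose that $p$ is good for every vertex. By Step~1, the local expression of $(1-s)g_v+s\lambda_eg_{v'}$, divided by $a_e(s)$, is within $2\eta_0$ of $U_p$. Hence every system on every edge has exactly one zero in the coordinate ball $|z|\leq1$, and this zero varies continuously. The corresponding zero of the base system is fixed by all closed walks.

\smallskip
\noindent\emph{Step 3: the probability of being good.}
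We claim that, for $|a|=1$ and $0<\eta\leq1$, a Gaussian system satisfies
\begin{equation}\label{eq:smallball}
 \PP\bigl(\|g^p-aU_p\|_*\leq\eta\bigr)\geq e^{-C/\eta}.
\end{equation}
By \ref{G3}, it is enough to prove this with $a=0$. Cauchy's formula on the polydisc of radius $8$ and \eqref{eq:covariance} show that the coefficient of $z^\alpha$ in $g_i^p$ has standard deviation at most $C8^{-|\alpha|}$. If the real and imaginary parts of these coefficients are all at most $c\eta4^{-|\alpha|}$ in absolute value, then $\|g^p\|_*\leq\eta$. A standard real Gaussian $\xi$ satisfies $\PP(|\xi|\leq s)\geq e^{-C/s}$ for all $s>0$. Thus \ref{G2} gives the lower bound $\exp(-C\eta^{-1}\sum_\alpha2^{-|\alpha|})$, and \eqref{eq:smallball} follows.

\smallskip
\noindent\emph{Step 4: counting the good points.}
Choose a set $T_0\subset X$ of at least $cD$ points whose coordinate balls $\{|z|<2\}$ are disjoint. For a vertex $v$ and a nonempty subset $T\subset T_0$, put
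\[
 \varphi_{v,T}(g):=\sum_{p\in T}\Bigl(1-\frac{k_v}{\eta_0}\|g^p-a_vU_p\|_*\Bigr)_+.
\]
At least $\varphi_{v,T}(g_v)$ points of $T$ are good for $v$. By \eqref{eq:smallball}, the mean of $\varphi_{v,T}$ is at least $2e^{-C_1k_v}|T|$ for a constant $C_1$. By \eqref{eq:bessel} and the Cauchy--Schwarz inequality, its Lipschitz constant is at most $Ck_v|T|^{1/2}$. It follows from \ref{G1} that at least $e^{-C_1k_v}|T|$ points of $T$ are good for $v$, except with probability
\[
 \exp\bigl(-c\,k_v^{-2}e^{-2C_1k_v}|T|\bigr).
\]

Reveal the independent systems $g_v$ one at a time, each time taking for $T$ the set of points of $T_0$ that were good for all the previous vertices. Unless one of these exceptions occurs, at least $e^{-2C_1m}|T_0|$ points survive throughout. There are at most $m+1$ vertices, and for a suitable $C$ each exception has conditional probability at most $\exp(-e^{-Cm}D)$. By Step~2, the surviving points give distinct fixed zeros.
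\end{proof}

Together, the two bounds determine the order of the number of loops.

\begin{corollary}\label{cor:order}
Let $\kappa$ be the first $k$ for which $\cG_k$ is transitive. There are $c,C>0$ such that the following hold as $d\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item For every regular $f$ we have $\EE\kappa\leq C\log D$. For $k\geq C\log D$, the group $\cG_k$ contains the alternating group of $Z(f)$ with probability at least $1-1/D$.
\item If $f$ is Gaussian and independent of the loops, then $c\log D\leq\kappa\leq C\log D$ with probability tending to one.
\end{enumerate}
\end{corollary}

\begin{proof}
The upper bounds on $\kappa$ follow from Theorem~\ref{intro:A} with $t=1$. By the classification of finite simple groups, a $4$-transitive group of degree greater than $24$ contains the alternating group \cite{cameron}. So the case $t=4$ gives the rest of (i). The $k$ triangles form a graph of homotopies with $3k$ edges. If $k\leq c\log D$ and $c$ is small, Theorem~\ref{intro:B} gives at least $\sqrt D$ fixed zeros with probability tending to one.
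\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Dense and sparse systems}

\begin{example}
Let $X=\CP^n$ and $L_i=\mathcal O(a_i)$ with $a_i\geq1$, with the Fubini--Study metrics. Then $\cH_d$ is the space of dense systems of degrees $a_1d,\ldots,a_nd$. On each summand, the $L^2$ norm is a multiple of the Bombieri--Weyl norm. Multiplying the $i$th equation of every system by one and the same constant does not affect transport. Hence Corollary~\ref{cor:order} applies to the usual Kostlan systems, for which the number of loops is of order $\log d$. This includes the case of one polynomial in one variable.
\end{example}

\begin{example}
Let $P_1,\ldots,P_n\subset\mathbb R^n$ be full-dimensional lattice polytopes with the same smooth normal fan. They define ample line bundles on a smooth toric variety, and $\cH_d$ consists of the Laurent systems supported in $dP_1,\ldots,dP_n$. For metrics invariant under the compact torus the monomials are orthogonal, so a Gaussian system has independent coefficients. Its zeros lie in $(\C^*)^n$ almost surely, and $D$ is the mixed volume of Bernstein's theorem. Products of simplices give multihomogeneous systems.
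\end{example}

\subsection{A nearly reducible family}

No upper bound in terms of $D$ alone can hold for all linear families with transitive monodromy.

\begin{example}
Intersect the conic $X_\epsilon=\{x_0x_1=\epsilon x_2^2\}\subset\CP^2$ with lines whose three coefficients are independent standard complex Gaussians. For $\epsilon\neq0$, the monodromy group exchanges the two solutions. Almost surely, no line on the boundary of a random triangle passes through the node $[0:0:1]$ of $X_0$. Each of these lines then meets the two components of $X_0$ transversally, and the triangle induces the identity. The same is true for all sufficiently small $\epsilon$. By dominated convergence, the probability that a triangle exchanges the solutions tends to zero with $\epsilon$.
\end{example}

\section{The case of many variables}\label{sec:dense}

From now on, $\cH$ is the space of dense systems of degrees $d_1,\ldots,d_n$ in $n+1$ homogeneous variables, with the Bombieri--Weyl norm, and all constants are absolute. The numbers $n(n+1)$, $\Delta:=\max_id_i$ and $\log_2D$ are at most $N=\dim_\C\cH$.

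Let $V$ be the set of pairs $(g,x)\in\cH\times\CP^n$ with $g(x)=0$. Let $\rho$ be the law on $V$ of a Gaussian system together with a uniformly chosen zero. Take $(g,x)$ with law $\rho$ and an independent Gaussian $h$, and let $x_r$ be the zero of $g_r$ reached from $x$ along the arc \eqref{eq:arc}. For a Borel set $A\subset V$, put
\[
 \cQ_r(A):=\PP\bigl(\one_A(g,x)\neq\one_A(g_r,x_r)\bigr),\qquad\cQ(A):=\cQ_{\pi/2}(A).
\]
The following estimate takes the place of Theorem~\ref{thm:defect}.

\begin{theorem}\label{thm:flux}
If $A\subset V$ is Borel and $\alpha:=\rho(A)(1-\rho(A))$, then $\cQ(A)\geq(\alpha/N)^C$.
\end{theorem}

We will join two independent points of $V$ by a random path whose law at every time is $\rho$. This adapts the rotation argument of Maurey and Pisier \cite{pisier}. Where the path crosses from $A$ to its complement, a short random step has a good chance of crossing as well, as in the conductance estimates for ball walks \cite{LovS}. We first compare short steps with full segments.

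\subsection{Short steps}

\begin{lemma}\label{lem:short}
If $r>0$ and $4Nr^2\leq1$, then $\cQ_r(A)\leq3\,\cQ(A)^{1/2}$.
\end{lemma}

\begin{proof}
Let $\psi(g,h)\in[0,1]$ be the proportion of zeros of $g$ for which transport to $h$ changes the value of $\one_A$. Then $\cQ(A)=\EE\psi(g,h)$. Given $g$ and $h$, the zero $x_r$ is uniform in $Z(g_r)$, and $\tau_{g_r,h}x_r=\tau_{g,h}x$. Therefore
\[
 \cQ_r(A)\leq\cQ(A)+\EE\psi(g_r,h).
\]
The pair $(g_r,h)$ consists of $2N$ independent pairs of real Gaussians with correlation $\sin r$. A Gaussian integration shows that its density with respect to the law of $(g,h)$ has squared $L^2$ norm $(1-\sin^2r)^{-2N}\leq2$. By the Cauchy--Schwarz inequality, $\EE\psi(g_r,h)\leq(2\cQ(A))^{1/2}$.
\end{proof}

Let $K\geq N$ be larger than a suitable absolute constant. We call $(f,[\zeta])\in V$, with $|\zeta|=1$, \emph{$K$-robust} if $\|f\|\leq K$ and $J:=\partial f(\zeta)|_{\zeta^\perp}$ is invertible with $\|J^{-1}\|\leq K^2$.

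\begin{lemma}\label{lem:robust}
If $(f,x)$ is $K$-robust, then $x$ extends to a continuous branch of nondegenerate zeros on the ball $\|f'-f\|\leq K^{-8}$.
\end{lemma}

\begin{proof}
The Bombieri--Weyl norm satisfies $|u_i(z)|\leq\|u_i\|\,|z|^{d_i}$. For $u\in\cH$, the map $w\mapsto u(\zeta+w)$ on $\zeta^\perp$ is thus bounded by $2\|u\|$ for $|w|\leq K^{-1/2}$. On the ball of half this radius, Cauchy's estimates on complex lines bound its first and second derivatives by $CK^{1/2}\|u\|$ and $CK\|u\|$. Apply this to $f$ and to $f'-f$. For $F(w):=f'(\zeta+w)$ and $|w|\leq K^{-5}$, we find
\[
 \|I-J^{-1}\partial F(w)\|\leq CK^2\bigl(K^2K^{-5}+K^{1/2}K^{-8}\bigr)\leq\tfrac12,
 \qquad|J^{-1}F(0)|\leq K^{-6}.
\]
Lemma~\ref{lem:stability} applies with radius $K^{-5}$.
\end{proof}

\subsection{A stationary path}

We recall the construction of Beltr\'an and Pardo. For a unit vector $\zeta\in\C^{n+1}$, let $\Pi_\zeta$ be the orthogonal projection of $\cH$ onto the systems that vanish at $\zeta$ together with their first derivatives. For an $n\times(n+1)$ matrix $M$ with $M\zeta=0$ and for $u\in\cH$, define the system $\Phi(M,\zeta,u)$ by
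\[
 \Phi(M,\zeta,u)_i(z):=\sqrt{d_i}\,\langle z,\zeta\rangle^{d_i-1}(Mz)_i+(\Pi_\zeta u)_i(z).
\]

\begin{proposition}[{\cite{BP}; see \cite[Section~17.6]{BC}}]\label{prop:BP}
Let $M$ have independent standard complex Gaussian entries, let $\zeta$ be a uniform unit vector in $\ker M$, and let $u$ be an independent Gaussian system. Then $(\Phi(M,\zeta,u),[\zeta])$ has law $\rho$.
\end{proposition}

We use the Frobenius norm for $M$. For fixed $\zeta$, the map $(M,u)\mapsto\Phi(M,\zeta,u)$ is a linear contraction, and the Jacobian of $\Phi(M,\zeta,u)$ at $\zeta$ is $\operatorname{diag}(\sqrt{d_i})M$. Unitary matrices $U$ act isometrically on $\cH$, and
\begin{equation}\label{eq:equivariance}
 \Phi(M,\zeta,u)\circ U=\Phi(MU,U^{-1}\zeta,u\circ U).
\end{equation}

\begin{lemma}\label{lem:path}
There is a random continuous path $v_\theta=(f_\theta,[\zeta_\theta])$ in $V$, for $0\leq\theta\leq\pi/2$, such that every $v_\theta$ has law $\rho$ and the two endpoints are independent. With probability at least $1-20/K$, every $v_\theta$ is $K$-robust and $\|\dot f_\theta\|\leq K^6$ for all $\theta$.
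\end{lemma}

\begin{proof}
Let $(M,u)$ and $(M',u')$ be independent Gaussian pairs, and join them by arcs $M_\theta,u_\theta$ as in \eqref{eq:arc}. Almost surely $M_\theta$ has rank $n$ for all $\theta$; denote its pseudoinverse by $M_\theta^\dagger$. Let $\zeta_0$ be a uniform unit vector in $\ker M$, let $\omega$ be independent and uniform in $[0,4]$, and solve
\[
 \dot\zeta_\theta=-M_\theta^\dagger\dot M_\theta\zeta_\theta+i\omega\zeta_\theta.
\]
Then $\zeta_\theta$ is a unit vector in $\ker M_\theta$. Given $M,M'$, its phase is uniform, and the term containing $\omega$ makes the phases of $\zeta_0$ and $\zeta_{\pi/2}$ independent. Set $f_\theta:=\Phi(M_\theta,\zeta_\theta,u_\theta)$. The assertions on the laws follow from Proposition~\ref{prop:BP}.

Let $\mathcal E$ be the event that $\|M\|^2+\|M'\|^2+\|u\|^2+\|u'\|^2\leq K^2$ and that the $n$th singular value $s(M_\theta)$ is at least $K^{-2}$ for all $\theta$. The first condition fails with probability at most $4N/K^2\leq4/K$. For the second, recall that $s(M)^{-2}\leq\sum_i\ell_i^{-2}$, where $\ell_i$ is the distance of the $i$th row from the span of the others. Since $\ell_i$ is distributed as the norm of a standard Gaussian vector in $\C^2$, we have $\PP(\ell_i\leq\eta)\leq\eta^4/2$, and hence
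\[
 \PP\bigl(s(M)\leq\eta\bigr)\leq n^3\eta^4/2.
\]
Under the first condition, $s(M_\theta)$ is $K$-Lipschitz in $\theta$. If it drops below $K^{-2}$, it is therefore below $2K^{-2}$ at one of at most $2K^3$ prescribed times. This has probability at most $16n^3K^{-5}\leq16/K$. Thus $\PP(\mathcal E)\geq1-20/K$.

On $\mathcal E$, every $v_\theta$ is $K$-robust and $|\dot\zeta_\theta|\leq K^3+4\leq2K^3$. The matrix
\[
 \Omega_\theta:=\dot\zeta_\theta\zeta_\theta^*-\zeta_\theta\dot\zeta_\theta^*-\langle\dot\zeta_\theta,\zeta_\theta\rangle\,\zeta_\theta\zeta_\theta^*
\]
is skew-Hermitian, sends $\zeta_\theta$ to $\dot\zeta_\theta$, and has operator norm at most $6K^3$. Diagonalizing it shows that its infinitesimal action on $\cH$ has norm at most $6K^3\Delta$. Let $\dot U_\theta=\Omega_\theta U_\theta$ with $U_0=I$. Then $U_\theta\zeta_0=\zeta_\theta$, and \eqref{eq:equivariance} gives
\[
 f_\theta=\Phi(M_\theta U_\theta,\zeta_0,u_\theta\circ U_\theta)\circ U_\theta^{-1}.
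\]
Differentiating, we obtain $\|\dot f_\theta\|\leq K+2\cdot6K^3\Delta\cdot K\leq K^6$.
\end{proof}

\subsection{The large orbit}

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
We may assume that $\alpha>0$. Let $K:=\lceil C_0N/\alpha\rceil$ with a large absolute constant $C_0$, and put $r:=K^{-10}$ and $m:=K^{18}$. For $v\in V$, let $e(v)$ be the probability that a random step of angle $r$ from $v$ changes the value of $\one_A$. Then $\int e\,\mathrm d\rho=\cQ_r(A)$. Divide the time interval of Lemma~\ref{lem:path} into $m$ equal parts, with endpoints $\theta_0,\ldots,\theta_m$.

The endpoints of the path have different values of $\one_A$ with probability $2\alpha$. With probability at least $2\alpha-20/K\geq\alpha$, the bounds of that lemma hold as well. In this case $\one_A$ differs at two consecutive points $v=(f,x)$ and $v'=(f',x')$ of the subdivision. Here $\|f-f'\|\leq2K^{-12}$, and $x'$ lies on the branch through $x$ given by Lemma~\ref{lem:robust}.

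Consider steps of angle $r$ from $v$ and $v'$, in Gaussian directions $h$ and $h'$. They end at the same system if $h'=h+(f-f')\cot r$. This translation has norm at most $2K^{-2}$, so it changes the Gaussian measure by at most $CK^{-2}$ in total variation. Also $\PP(\|h\|>K)\leq1/K$. We can therefore couple $h$ and $h'$ so that, with probability at least $1/2$, the steps end at the same system and $\|h\|,\|h'\|\leq K$. Both steps then stay within $3K^{-9}$ of $f$. They follow the same branch, and so end at the same point of $V$. One of them must change $\one_A$, which shows that $e(v)+e(v')\geq1/2$.

Thus $\sum_le(v_{\theta_l})\geq1/2$ with probability at least $\alpha$. Taking expectations gives $(m+1)\cQ_r(A)\geq\alpha/2$. By Lemma~\ref{lem:short}, $\cQ(A)\geq\alpha^2/(144K^{36})$. Since $N/\alpha\geq8$, the constants can be absorbed into the exponent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:C}]
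Condition on the first $k$ loops, and suppose that every orbit of $\cG_k$ has fewer than $(1-\varepsilon)D$ elements. Then some union $T$ of orbits satisfies $\varepsilon\leq|T|/D\leq1-\varepsilon$. Indeed, we can take the largest orbit if it has at least $\varepsilon D$ elements, and otherwise add orbits until this size is reached. Put
\[
 A:=\{(g,x)\in V:x\in\tau_{f,g}T\}.
\]
Then $\rho(A)=|T|/D$, and $\cQ(A)$ is the expected proportion of $x\in Z(f)$ with $\one_T(x)\neq\one_T(\sigma x)$. By Theorem~\ref{thm:flux}, the next loop sends, on average, a proportion at least $q:=(\varepsilon/2N)^C$ of the zeros out of their orbits.

If $x$ and $\sigma x$ lie in different orbits, the orbit of at least one of them doubles in size or more. Each zero belongs to at most two pairs $(x,\sigma x)$. Hence the nondecreasing quantity
\[
 \Psi_k:=\frac1D\sum_{x\in Z(f)}\log_2|\cG_kx|
\]
has conditional expected increment at least $q/2$, as long as there is no orbit of size at least $(1-\varepsilon)D$. Since $0\leq\Psi_k\leq\log_2D\leq N$, the expected number of such steps is at most $2N/q$. This proves the theorem, with a larger $C$.
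\end{proof}

\begin{remark}
Theorem~\ref{thm:flux} is not useful for sets of measure about $1/D$, which could consist entirely of badly conditioned pairs. In fixed dimension, Lemma~\ref{lem:localization} is what deals with these sets. A lower bound $N^{-C}$ for the defect of every marking with $t=1$ would remove $\varepsilon$ from Theorem~\ref{intro:C}; we leave this open.
\end{remark}

\end{document}
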